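\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ther}{Theorem}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\qi{\mathbf{i}}
\def\qj{\mathbf{j}}
\def\bA{\mathbb{A}}
\def\E{\mathcal{E}}
\def\M{\mathcal{M}}
\def\PP{\mathcal{P}}
\def\mtau{M^\tau}
\def\ta{\tilde\alpha}
\def\tb{\tilde\beta}
\def\pair#1#2{\langle #1\wedge #2\rangle}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\CF}{CF}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
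\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{Mutation and instanton homology: a short proof mod 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The hyperelliptic involution $\tau$ of a closed surface $\Sigma$ of genus $2$ has six fixed points and quotient $S^2$. When $\Sigma$ lies in a $3$-manifold $M$, splitting $M$ open along $\Sigma$ and closing it again with $\tau$ produces the mutant $\mtau$. Ruberman introduced this operation in~\cite{R1}, where he showed that it preserves hyperbolic volume. Kirk~\cite{Kirk} proved that it preserves Casson's invariant, and Ruberman~\cite{R2} went on to treat Floer's instanton homology $\HF_*$~\cite{Floer} and the $\Z$-graded groups $\HF^\mu_*$ of Fintushel and Stern~\cite{FS2}. We give a short proof of his theorem in the following form.

\begin{ther}\label{main}
Let $\Sigma$ be an embedded genus-$2$ surface in an oriented homology $3$-sphere $M$. There are degree-preserving isomorphisms
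\[
\HF_*(M;\Z/2)\cong\HF_*(\mtau;\Z/2),\qquad
\HF^\mu_*(M;\Z/2)\cong\HF^\mu_*(\mtau;\Z/2),
\]
the second for each real $\mu$ that is not the Chern--Simons invariant of a flat connection on $M$.
\end{ther}

The coefficients need comment. Theorem~1 of~\cite{R2} is stated without this restriction, and its proof counts instantons with signs. As Clarkson reports in a footnote to~\cite[\S1]{Cl}, Ruberman later pointed out that a moduli space in that proof is not orientable, so that what it establishes is the statement over $\Z/2$. In Section~\ref{signs} we confirm the difficulty by exhibiting an orientation-reversing loop. \emph{We do not prove the statement over $\Z$}, apart from the special case in Corollary~\ref{integral}, and to that extent we fall short of the theorem as it was printed. We know of neither a proof of the integral statement nor a counterexample.

The closest earlier work is~\cite{R2} itself. The note~\cite{KMR} carries its argument over to knots, and we know of no different proof. From~\cite{R2} we take the orbifold cobordism, the use of perturbations that avoid $\Sigma$, and the plan of showing that the cobordism map is triangular; the energy argument behind that plan appears in~\cite{BD,FS2}. What is new is the treatment of the three technical steps.
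\begin{itemize}
\item In~\cite{R2} gradings are compared by the splitting theorem for spectral flow of Cappell, Lee and Miller~\cite{CLM}. Here an integration by parts shows that mutation cannot lower a grading. Being an involution, it cannot raise one either. The same computation proves regularity of the diagonal terms.
\item In~\cite{R2} the perturbation comes from Herald's stratified transversality theory for manifolds with boundary~\cite{Her}, applied case by case. Here it comes from the theorems of Sard and Stokes and the Fredholm alternative on $M$.
\item We work on a smooth double cover of the orbifold. One ordinary intersection form then replaces the defect formula and the study of instantons at the cone points, and reducible solutions need not be removed.
\end{itemize}
No result of~\cite{R2} is assumed. We do use the analytic foundations of Floer theory (transversality, compactness, gluing and excision), as in~\cite[Chapters 3--5]{Don} and~\cite[\S3]{KM}.

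\begin{notation}
Write $M=A\cup([-1,1]\times\Sigma)\cup B$, and form $\mtau$ by regluing along $\{0\}\times\Sigma$. The metric on the collar is a $\tau$-invariant product. Since $H_1(\Sigma)\cong H_1(A)\oplus H_1(B)$ and $\tau_*=-1$ on $H_1(\Sigma)$, the mutant is a homology sphere. We regard $\SU(2)$ as the unit quaternions, with $\qi$ diagonal, and put $\langle\xi,\eta\rangle=-\tr(\xi\eta)/4\pi^2$. The trivial connection is $\theta$. Forms take values in the adjoint bundle, and ``closed'' and ``exact'' refer to the covariant derivative.
\end{notation}

\section{Mutation and Floer homology mod 2}

The starting point is a known symmetry of flat connections in genus $2$; compare~\cite[\S2]{R1}.

\begin{lemma}\label{lift}
For each flat $\SU(2)$-connection on $\Sigma$, the involution $\tau$ has a lift $\hat\tau$ that preserves the connection and satisfies $\hat\tau^2=-1$. For an irreducible connection, $\pm\hat\tau$ are the only lifts that preserve it.
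\end{lemma}

\begin{proof}
Let $\rho$ be the holonomy, based at a fixed point of $\tau$. Lifts preserving the connection correspond to elements $g$ with $\rho\circ\tau_*=g\rho g^{-1}$. If $\rho$ is diagonal, take $g=\qj$.

Suppose $\rho$ is irreducible. The involution $\tau$ preserves every unoriented simple closed curve up to isotopy~\cite{HS}. The identity $\tr(xy)+\tr(xy^{-1})=\tr x\,\tr y$, applied at double points, expresses the trace of any loop in terms of traces of simple loops. So $\rho$ and $\rho\circ\tau_*$ have the same character, and $g$ exists. It is unique up to sign, and $\hat\tau^2=\pm1$. If $\hat\tau^2$ were $1$, then $\hat\tau$ would be $\pm1$ over each fixed point. The flat adjoint bundle would then descend to $\Sigma/\tau=S^2$ and be trivial, a contradiction.
\end{proof}

Regluing by $\hat\tau$ turns a flat connection on $M$ into one on $\mtau$. To obtain Theorem~\ref{main} from this we have to perturb the flatness equation, compare gradings, and find a chain map. We first recall the facts about Floer's complex that will be used.

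Let $\PP=\PP_A\oplus\PP_B$ be the Banach space of holonomy perturbations of~\cite[\S3.2]{KM}, built only from loops in the interiors of $A$ and of $B$. Each $h\in\PP$ is a function of connections on $M$, and equally on $\mtau$. Define the $2$-form $\phi_h(a)$ by $dh_a(v)=\int\pair{\phi_h(a)}{v}$. It vanishes on the collar, and on $A$ or $B$ it depends only on the restriction of $a$ to that piece. The critical points of $\CS_h=\CS+h-h(\theta)$ are the \emph{$h$-flat} connections, those with $F_a+\phi_h(a)=0$. Let $Q$ be the linearization of this equation at a solution.
\begin{itemize}
\item[(P1)] We have $\int_M\pair{Qu}{v}=\int_M\pair{u}{Qv}$. The operator $Q$ kills exact forms, and $*Q$ is self-adjoint and Fredholm on the coclosed forms. The solution is \emph{nondegenerate} if $\ker Q$ consists of exact forms.
\item[(P2)] If $a|_A$ is irreducible and $dk_a(u)=0$ for all $k\in\PP_A$, then $u|_A$ is exact; likewise for $B$. (A form that is not exact on $A$ moves the holonomies of finitely many loops in $A$ off their conjugation orbit, and an invariant function detects this.)
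\item[(P3)] For small $h$, the only reducible $h$-flat connection on $M$ or $\mtau$ is $\theta$, and it is nondegenerate. We always take $h$ small.
\end{itemize}

Indices are those of the linearized anti-self-duality equation, with gauge fixing, on exponentially decaying forms. They add under gluing, with an extra $3$ for each gluing along $\theta$. Suppose that all $h$-flat connections are nondegenerate, hence finite in number. A \emph{lift} $\ta$ of an irreducible one is a representative modulo gauge transformations of degree zero. It has a value $\CS_h(\ta)\in\R$ and a grading $\gr(\ta)\in\Z$, the index of a path from $\ta$ to the product connection. Changing the lift changes $(\CS_h,\gr)$ by $(n,8n)$ with $n\in\Z$.

The lifts form a basis over $\Z/2$ of a $\Z$-graded complex $\CF_*(M)$, which is finite-dimensional in each degree and filtered by $\CS_h$. Its homology in degree $i$ is $\HF_{i\bmod 8}(M)$. For $h$ small enough, depending on $\mu$, the subquotient spanned by the lifts with $\mu<\CS_h<\mu+1$ has homology $\HF^\mu_*(M)$.

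\subsection{The orbifold cobordism}

Informally, Ruberman's cobordism $Y$ is $\R\times M$, cut along $[0,\infty)\times\Sigma$ and reglued by $\tau$. We define it through its double cover.

Let $S\to\R\times[-1,1]$ be the double cover branched at the origin, with covering involution $r$. It is a disk with four strip-like ends and four boundary lines. Along the two lines bordering one incoming end, attach $\R\times A$ and $\R\times B$ to $S\times\Sigma$ by the identity. Along the other two lines, attach second copies by $\tau$. This gives a smooth $4$-manifold $X$, with two incoming ends $M$ and two outgoing ends $\mtau$. The map $r\times\tau$ extends to an involution $\iota$ of $X$ with six fixed points, and we put $Y=X/\iota$. Fix an invariant metric that is the evident product away from the branch point of $S$.

The next computation is similar to one in~\cite{R2}.

\begin{lemma}\label{homology}
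We have $H_1(X)=0$ and $b^+(X)=2$, and $\iota$ acts trivially on $H_2(X;\R)$.
\end{lemma}

\begin{proof}
Up to homotopy, $X$ is two copies of $A$ and two of $B$ glued along $\Sigma$. Its first homology is generated by $H_1(\Sigma)$, which dies in $M$, so $H_1(X)=0$. With four ends we then have $b_3=3$. Since $\chi(X)=4(-1)-3(-2)=2$, it follows that $b_2=4$.

Write $H_1(\Sigma)=K_A\oplus K_B$, the kernels of the maps to $H_1(A)$ and $H_1(B)$. These have rank $2$ and are dually paired. Choose $r$-invariant arcs $\delta_A,\delta_B\subset S$, joining the two $A$-lines and the two $B$-lines respectively, that cross once. For $c\in K_A$, the cycle $\delta_A\times c$ caps off in the two copies of $\R\times A$; similarly for $B$. Each arc can be pushed off itself. So the intersection form vanishes on the classes from $K_A$ and on those from $K_B$, and it pairs the two sets perfectly. They therefore span $H_2(X;\R)$, and $b^+=2$. Finally, $\iota$ reverses both the arc and $c$, so it fixes these classes.
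\end{proof}

\begin{defn}
A \emph{connection on $Y$} is an $\SU(2)$-connection $\bA$ on $X$, together with a lift $\hat\iota$ of $\iota$ that preserves $\bA$ and satisfies $\hat\iota^2=-1$. We require exponential convergence to $h$-flat limits $\alpha$ on $M$ and $\beta$ on $\mtau$. An \emph{equivalence} is an isomorphism of connections that matches the lifts up to sign.
\end{defn}

On the adjoint bundle $\hat\iota$ is an involution, so these are $\SO(3)$ orbifold connections in the sense of~\cite{FS1}. Forms on $Y$ are invariant forms on $X$, and integrals over $Y$ are half of those over $X$. A connection with an irreducible limit has no automorphisms other than $\pm1$. One example, with trivial limits, is the product connection $\Theta$ with $\hat\iota=\iota\times\qi$.

Put $\hat F=F_\bA+\phi_h$, where $\phi_h$ is evaluated on the slices of $\R\times A$ and $\R\times B$ and is zero elsewhere. The perturbed instanton equation is $\hat F^+=0$. Define the energy by
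\begin{equation}\label{energy}
\E(\bA)=-\tfrac12\int_Y\pair{\hat F}{\hat F}=\tfrac12\|\hat F\|^2-\|\hat F^+\|^2 .
\end{equation}
On expanding, the term $\pair{\phi_h}{\phi_h}$ vanishes and the cross term is a time derivative of $h$. Thus
\[
\E(\bA)=\frac1{8\pi^2}\int_Y\tr(F_\bA\wedge F_\bA)+h(\alpha)-h(\beta),
\]
which does not change under deformations of $\bA$ with fixed limits. In the next lemma, the assertions about indices assume that the limits are nondegenerate.

\begin{lemma}\label{index}
\begin{enumerate}
\item The connection $\Theta$ has energy $0$ and index $-3$.
\item For two connections on $Y$ with the same limits, the pairs $(\E,\ind)$ differ by $(n,8n)$ for some $n\in\Z$.
\item If $\bA$ has irreducible limits $\alpha,\beta$, then for each lift $\ta$ there is a lift $\tb$ with
\[
\E(\bA)=\CS_h(\ta)-\CS_h(\tb),\qquad \ind\bA=\gr(\ta)-\gr(\tb).
\]
\end{enumerate}
\end{lemma}

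\begin{proof}
(1) The energy is clearly $0$. A small $h$ does not affect the index, so take $h=0$. On $X$, the operator $d^*\oplus d^+$ has kernel $H^1(X)\otimes\mathfrak{su}(2)=0$ and cokernel $(H^0\oplus H^+)(X)\otimes\mathfrak{su}(2)$. By Lemma~\ref{homology}, the invariant part of the cokernel is $\R^3\otimes\qi$.

(2) At a fixed point of $\iota$, both lifts act by elements conjugate to $\qi$. So the two equivariant bundles can be identified near the fixed points, as well as over the ends. Over the rest of $Y$, an identification is a section of a bundle with fiber $S^3$, and it extends over the complement of one point. Hence one bundle is obtained from the other by inserting some instanton number $n$ at a smooth point of $Y$. Now apply excision.

(3) Glue $\Theta$ to a path from $\ta$ to $\theta$ and to a path from $\theta$ to any lift $\tb$. The resulting connection has the stated energy, and its index is
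\[
\gr(\ta)+3+(-3)+3+(-3-\gr(\tb)).
\]
By (2), a change of $\tb$ gives the formulas for $\bA$.
\end{proof}

\subsection{Extending connections}

By~\eqref{energy}, solutions have $\E\ge0$, with equality exactly when $\hat F=0$.

\begin{lemma}\label{extend}
Every $h$-flat connection $\alpha$ on $M$ is the incoming limit of a connection $\bA_\alpha$ on $Y$ with $\hat F=0$. The outgoing limit $\alpha^\tau$ is obtained from $\alpha$ by regluing with $\hat\tau$. If $\alpha|_\Sigma$ is irreducible, then $\bA_\alpha$ is unique up to equivalence, and $(\alpha^\tau)^\tau=\alpha$.
\end{lemma}

\begin{proof}
Pull $\alpha$ back to $S\times\Sigma$ and to the first copies of $\R\times A$ and $\R\times B$. Put $\hat\iota=r\times\hat\tau$ on $S\times\Sigma$, and use it to attach the second copies. This defines $\bA_\alpha$.

Conversely, suppose $\hat F=0$. Since $\phi_h$ has no $dt$ component, the connection is constant in temporal gauge on $\R\times A$ and $\R\times B$. It is flat on $S\times\Sigma$, so there it is pulled back from $\Sigma$, and $\hat\iota$ is the product of $r$ with a lift of $\tau$. The connection therefore comes from the construction above. When $\alpha|_\Sigma$ is irreducible the only choice is the sign of $\hat\tau$, which changes only the sign of $\hat\iota$. Finally, regluing twice amounts to regluing by $-1$, which does not change the gauge class.
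\end{proof}

Take $h=0$ in Lemmas~\ref{index}(3) and~\ref{extend}, and apply them to both $M$ and $\mtau$. We find that flat connections on the two manifolds have the same set of Chern--Simons invariants. In particular $\HF^\mu_*(\mtau)$ is defined for every $\mu$ in Theorem~\ref{main}.

\subsection{Perturbations}

We need the following result, which is proved in~\cite{R2} by means of~\cite{Her}.

\begin{theorem}\label{perturb}
There are arbitrarily small $h\in\PP$ for which every nontrivial $h$-flat connection, on $M$ and on $\mtau$, is nondegenerate and has irreducible restriction to $\Sigma$.
\end{theorem}

Perturbations that avoid $\Sigma$ need not make the universal moduli space regular. We therefore use a form of Sard's theorem with no transversality hypothesis. It says that, for a generic parameter, every solution follows the parameter to first order.

\begin{lemma}\label{sard}
Let $\mathcal X$ be a separable Banach manifold, and let $G$ be a smooth section of a Banach bundle over $\mathcal X\times\PP$ such that $\partial_xG$ is Fredholm at each zero. For $h$ in a residual subset of $\PP$, every zero $(x,h)$ satisfies $\im\partial_hG\subset\im\partial_xG$.
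\end{lemma}

\begin{proof}
Let $Z_d$ be the set of zeros at which the full derivative $DG$ has cokernel of dimension $d$. Trivialize the bundle near $z\in Z_d$, and let $\pi$ be a projection onto $\im DG_z$. In a neighborhood of $z$ the map $\pi DG$ is onto $\im\pi$. There $N=\{\pi G=0\}$ is a manifold, and $N\to\PP$ is a Fredholm map.

At a point of $Z_d\cap N$, the subspace $\im DG$ has codimension $d$, and together with the $d$-dimensional space $\ker\pi$ it spans the fiber. So the two meet only in $0$, and $TN=\ker DG$ at that point. If its parameter $h$ is a regular value of $N\to\PP$, then $\ker DG\to\PP$ is onto, which is the required inclusion. Countably many such $N$ cover each $Z_d$, so the Sard--Smale theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{perturb}]
We show that the conclusion holds on $M$ for a residual set of small $h$. The same then holds on $\mtau$, and we intersect the two sets.

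Let $\mathcal X$ be the space of irreducible connections on $M$, modulo gauge transformations that are trivial at a base point of $\Sigma$. Apply Lemma~\ref{sard} to two sections. The first is the gradient of $\CS_h$. The second is the gradient together with the off-diagonal entries of the holonomy along four generators of $\pi_1(\Sigma)$. For generic $h$ we obtain the following, for every nontrivial $h$-flat $\alpha$ and every $k\in\PP$.
\begin{itemize}
\item[(a)] There is a $1$-form $v$ with $Qv=\phi_k(\alpha)$. Such a form is closed on the collar.
\item[(b)] If $\alpha|_\Sigma$ has diagonal holonomy, then $v$ can be chosen with $[v|_\Sigma]\in H^1(\Sigma;\R\qi)$.
\end{itemize}
For any $1$-form $u$, property (P1) then gives
\begin{equation}\label{dual}
dk_\alpha(u)=\int_M\pair{Qv}{u}=\int_M\pair{v}{Qu}.
\end{equation}

Suppose that $\alpha|_\Sigma$ is reducible, and conjugate it to be diagonal. Then $\alpha$ is irreducible on $A$ or on $B$. For otherwise we could reglue by an automorphism of $\alpha|_\Sigma$ so as to match the two reductions. The result would be a reducible $h$-flat connection, hence $\theta$ by (P3), and $\alpha$ would be trivial on both pieces and so on $M$. Say that $\alpha|_A$ is irreducible.

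On the collar, split $\ad\alpha=\R\qi\oplus E$ into flat orthogonal summands, pulled back from $\Sigma$. Let $\eta$ be a function on $[-1,1]$ equal to $0$ near the $A$ side and to $1$ near the $B$ side. For a closed $E$-valued $1$-form $e$ on $\Sigma$, put $\omega_e=d\eta\wedge e$. If $w$ is a $1$-form on $M$ that is closed on the collar, then $\int_M\pair{w}{\omega_e}$ is, up to sign, the cup product $[w|_\Sigma]\cdot[e]$.

\begin{claim}
If $Qu=\omega_e$, then $u|_A$ is exact.
\end{claim}
\noindent Indeed, by (b) and~\eqref{dual} we have $dk_\alpha(u)=\pm[v|_\Sigma]\cdot[e]=0$ for every $k$, and (P2) applies.

Taking $e=0$ shows that each element of $\ker Q$ is exact on $\Sigma$, and so pairs trivially with every $\omega_e$. By the Fredholm alternative, $\omega_e=Qu_e$ for some $u_e$. The form $u_e-\eta e$ is closed on the collar, and $u_e|_A$ is exact by the Claim. Hence $u_e|_{\partial B}$ represents $[e]$. On $B$ we have $Qu_e=0$, so Stokes' theorem and the symmetry of the Hessian of the perturbation on $B$ give
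\[
[e]\cdot[e']=\pm\int_B\bigl(\pair{Qu_e}{u_{e'}}-\pair{u_e}{Qu_{e'}}\bigr)=0
\]
for all $e,e'$. But $\dim H^1(\Sigma;E)\ge-2\chi(\Sigma)=4$, and the cup product on this space is nondegenerate. This contradiction shows that $\alpha|_\Sigma$ is irreducible.

Now let $u\in\ker Q$. By~\eqref{dual} and (P2), $u$ is exact on $A$ and on $B$, and therefore also on the collar. The primitives agree where they meet, because $H^0(\Sigma;\ad\alpha)=0$. So $u$ is exact, and $\alpha$ is nondegenerate.
\end{proof}

Fix such an $h$. By Lemma~\ref{extend}, $\alpha\mapsto\alpha^\tau$ is a bijection between the irreducible $h$-flat connections on $M$ and those on $\mtau$.

\subsection{Gradings}

Since $\E(\bA_\alpha)=0$, Lemma~\ref{index}(3) assigns to each lift $\ta$ a lift $\ta^\tau$ of $\alpha^\tau$ with
\begin{equation}\label{match}
\CS_h(\ta^\tau)=\CS_h(\ta),\qquad \ind\bA_\alpha=\gr(\ta)-\gr(\ta^\tau).
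\end{equation}
A lift is determined by its value of $\CS_h$, so $(\ta^\tau)^\tau=\ta$.

\begin{theorem}\label{grading}
For every irreducible $h$-flat $\alpha$ we have $\gr(\ta^\tau)=\gr(\ta)$, and $\bA_\alpha$ is a regular solution of index $0$.
\end{theorem}

\begin{proof}
Write $\bA=\bA_\alpha$, and let $D$ be the linearization of $\hat F$ at $\bA$. We first show that $d_\bA^*\oplus D^+$ is injective. Let $v$ be a decaying form in its kernel. The energy of $\bA+sv$ does not depend on $s$, and $\hat F(\bA)=0$. The coefficient of $s^2$ in~\eqref{energy} therefore gives $\|Dv\|^2=2\|D^+v\|^2=0$.

On a copy of $\R\times A$ or $\R\times B$, write $v=v_0\,dt+v_t$ in temporal gauge. The $dt$ component of $Dv=0$ reads $\partial_tv_t=d_\alpha v_0$. So $v=d_\bA\xi$ there, with $\xi=\int_{-\infty}^tv_0$. On $S\times\Sigma$ the form $v$ is closed, and it is exact on a fiber over $\partial S$, so it is exact. Since $\alpha|_\Sigma$ is irreducible, these primitives agree where they meet, and $v=d_\bA\xi$ on all of $X$. As the limits are irreducible, $\xi$ decays along with $v$. Hence $\|v\|^2=(d_\bA^*v,\xi)=0$.

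An injective operator has index at most $0$, so $\gr(\ta)\le\gr(\ta^\tau)$ by~\eqref{match}. Applying this to $\mtau$, whose mutant is $M$, gives the reverse inequality. So the index is $0$, and the operator is also surjective.
\end{proof}

\subsection{The isomorphism on $\HF_*$}

The following chain-level statement contains Theorem~\ref{main}.

\begin{theorem}\label{chain}
With $\Z/2$ coefficients, $Y$ induces a chain map $\Phi\colon\CF_*(M)\to\CF_*(\mtau)$ of degree $0$ such that
\[
\Phi(\ta)=\ta^\tau+(\text{lifts with strictly smaller }\CS_h).
\]
It is an isomorphism of filtered complexes, and it induces isomorphisms on $\HF_*$ and $\HF^\mu_*$.
\end{theorem}

\begin{proof}
We make the usual auxiliary perturbations, which may cross $\Sigma$ and can be taken arbitrarily small. On $M$ and $\mtau$, add holonomy perturbations that vanish near the critical points, create no new ones, and make the trajectories regular (\cite[\S5.5]{Don}, \cite[\S3]{KM}). Cut them off on the ends of $Y$ and include them in $\hat F$. Then add a compactly supported holonomy perturbation of the equation on $Y$, formed from the $\SO(3)$ holonomy, so that all solutions with an irreducible limit are regular (as in~\cite[\S3]{Kr}). All these terms are bounded uniformly in the connection. Thus~\eqref{energy} shows that every solution satisfies
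\begin{equation}\label{bound}
\tfrac12\|\hat F\|^2\le\E+\epsilon,
\end{equation}
where $\epsilon<1$ tends to $0$ with the auxiliary perturbations.

Let $\M(\ta,\tb)$ be the space of equivalence classes of solutions with limits $\alpha,\beta$ and energy $\CS_h(\ta)-\CS_h(\tb)$. By Lemma~\ref{index} it is a manifold of dimension $\gr(\ta)-\gr(\tb)$. Suppose that this dimension is at most $1$, and apply Uhlenbeck compactness on $X$.

A sequence in $\M(\ta,\tb)$ has a subsequence converging to a solution on $Y$ together with nonconstant trajectories on the ends, possibly after bubbling. The lift $\hat\iota$ passes to the limit and still has square $-1$, even if a bubble forms at a fixed point. So Lemma~\ref{index}(2) applies to the connection obtained by gluing the limiting pieces. It shows that the energy lost to bubbles is an integer $n\ge0$, and that
\[
\dim\M(\ta,\tb)=\sum\ind(\text{pieces})+3m+8n,
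\]
where $m$ is the number of breaks at $\theta$.

Each trajectory has index at least $1$. The piece on $Y$ has index at least $0$ if one of its limits is irreducible. If both are trivial, then $m\ge2$. In that case its energy is an integer by Lemma~\ref{index} and is nonnegative by~\eqref{bound}, so its index $8\E-3$ is at least $-3$. In all cases we conclude that $m=n=0$, and that there is at most one break, and none in dimension $0$. The $0$-dimensional spaces are therefore finite, and we put
\[
\Phi(\ta)=\sum_{\gr(\tb)=\gr(\ta)}\#\M(\ta,\tb)\,\tb .
\]
By gluing, the ends of the $1$-dimensional spaces correspond to the terms of $\partial\Phi+\Phi\partial$. So $\Phi$ is a chain map mod $2$.

It remains to compute the coefficients for which $\CS_h(\tb)\ge\CS_h(\ta)$, that is, $\E\le0$. Up to simultaneous change of lifts there are finitely many such pairs. Take a sequence of solutions for one pair, with auxiliary perturbations tending to $0$. By~\eqref{bound}, $\|\hat F\|\to0$. Bubbling and breaking each require a definite amount of energy, so a subsequence converges to a connection with $\hat F=0$ and the same limits and energy. By Lemma~\ref{extend} this connection is $\bA_\alpha$, and $\tb=\ta^\tau$. By Theorem~\ref{grading} and the implicit function theorem, there is exactly one solution near $\bA_\alpha$ for each small auxiliary perturbation. So when these perturbations are small enough, $\M(\ta,\ta^\tau)$ is one point and the other spaces with $\E\le0$ are empty. This is the stated formula.

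The bijection $\ta\mapsto\ta^\tau$ preserves $\gr$ and $\CS_h$. In each degree, then, $\Phi$ is given by a finite triangular matrix with ones on the diagonal. It is an isomorphism on the whole complex and on each subquotient of the filtration.
\end{proof}

\section{Mutation and signs}\label{signs}

To define $\Phi$ over $\Z$ in the usual way, one would orient the determinant line of the linearized equation. This cannot be done.

\begin{proposition}
For irreducible limits $\alpha,\beta$ and any given energy, the determinant line over the space of equivalence classes of connections on $Y$ is not orientable, provided that this space is nonempty.
\end{proposition}

\begin{proof}
The constant gauge transformation $\qj$ preserves the product connection and sends $\iota\times\qi$ to its negative, so it is an automorphism of $\Theta$. It acts by $-1$ on the cokernel $\R^3\otimes\qi$ found in Lemma~\ref{index}, and the kernel is zero. So it reverses the determinant line at $\Theta$, for $h=0$ and hence for small $h$.

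Glue $\Theta$ to fixed paths from $\alpha$ to $\theta$ and from $\theta$ to $\beta$, chosen to give the required energy. Use the same gluing parameter $g\in\SO(3)$ at both ends. As $g$ moves from $1$ to the image of $\qj$, the glued connections form a loop of equivalence classes. By linear gluing, the determinant line along the loop is the tensor product of the lines of the three pieces with two copies of $\Lambda^3\mathfrak{su}(2)$. The identification that closes the loop acts by $-1$ on the line of $\Theta$ and trivially on the other factors.
\end{proof}

This obstructs the method; it does not show that the integral groups can differ. The correspondence of generators involves no coefficients, and it gives the following over $\Z$. The first assertion is Kirk's theorem~\cite{Kirk}.

\begin{corollary}\label{integral}
The manifolds $M$ and $\mtau$ have the same Casson invariant. If the irreducible flat connections on $M$ are nondegenerate, and no two have gradings differing by $1$ mod $8$, then Theorem~\ref{main} holds with integer coefficients.
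\end{corollary}

\begin{proof}
By Theorem~\ref{grading} and~\eqref{match}, the two integral complexes have bases that correspond with the same gradings and the same values of $\CS_h$. The Euler characteristic of the $\Z/8$-graded complex is twice Casson's invariant, up to a universal sign~\cite{Tau}. Under the extra hypothesis, a small $h$ changes neither the number of generators on $M$ nor their gradings, so both differentials vanish.
\end{proof}

\end{document}
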